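# A short proof of Huang's theorem on descent algebras and 0-Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang extended the Hopf algebras FQSym, NSym, QSym and Sym to functors on finite Coxeter systems, and identified two of these functors with the Grothendieck groups of 0-Hecke algebras. We give a short proof, valid for all finite Coxeter systems and all fields. It rests on one observation: a left ideal spanned by standard basis elements induces to another such ideal. This determines the classes of induced simple modules, and transposition then gives the results on projective modules and descent algebras. No projective module is constructed, and no analysis of descents along cosets or double cosets is needed.

## 1. The theorem

Let $(W,S)$ be a finite Coxeter system with length function $\ell$. Put
$$D(w)=\{s\in S:\ell(ws)<\ell(w)\},\qquad L(w)=D(w^{-1}).$$
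For $I\subseteq S$ put
$$W_I=\langle I\rangle,\qquad W^I=\{z:D(z)\cap I=\emptyset\},\qquad {}^IW=\{z:L(z)\cap I=\emptyset\}.$$
Every $w\in W$ is uniquely $w_Iz$ with $w_I\in W_I$ and $z\in{}^IW$. We identify a subset of $W$ with its sum in $\mathbb ZW$.

Let $\mathcal Cox$ be the category of finite Coxeter systems, whose morphisms are isomorphisms onto subsystems $(W_I,I)$. A *representation* $R$ consists of abelian groups $R(W)$ and maps
$$\mu:R(W_I)\to R(W),\qquad \rho:R(W)\to R(W_I)$$
making $R$ a functor on $\mathcal Cox$ and on $\mathcal Cox^{op}$, respectively. A map of representations is *natural* if it commutes with both $\mu$ and $\rho$. The dual $R^*$ has groups $\operatorname{Hom}(R(W),\mathbb Z)$, and its maps $\mu,\rho$ are the transposes of $\rho,\mu$. Isomorphisms of Coxeter systems always act by relabelling, so only inclusions need attention.

**Group algebras.** Let $\Omega(W)=\mathbb ZW$, with
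$$\mu(u)=W^Iu,\qquad \rho(w)=w_I,$$
and with the symmetric unimodular form $(v,w)=\delta_{vw,1}$. The descent algebra $\Sigma(W)$ has as a basis the descent classes $D_J=\{w:D(w)=J\}$, for $J\subseteq S$. Let $D_J^*$ be the dual basis of $\Sigma^*(W)$. Define
$$\chi':\Omega(W)\to\Sigma^*(W),\qquad \chi'(x)=(-,x)|_{\Sigma(W)}.$$
Thus $\chi'(w)=D^*_{L(w)}$. Put $\Lambda(W)=\chi'(\Sigma(W))$.

**0-Hecke algebras.** Over any field, let $H$ be the algebra with generators $T_s$ ($s\in S$), subject to $T_s^2=-T_s$ and the braid relations. Modules are finite-dimensional left modules unless stated otherwise.

For $J\subseteq S$, let $C_J$ be the one-dimensional module on which $T_s$ acts by $-1$ if $s\in J$ and by $0$ otherwise. These scalars satisfy the relations. Let $P_J$ be the projective cover of $C_J$.

Let $G_0(W)$ and $K_0(W)$ be the Grothendieck groups of all modules and of projective modules. Their maps $\mu,\rho$ are induction and restriction for the subalgebra $H_I=\langle T_s:s\in I\rangle$. They are paired by $\langle P,M\rangle=\dim\operatorname{Hom}_H(P,M)$.

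**Power series.** For each $W$, fix any realization as a reflection group of $\mathbb R^n$, with roots $\Phi=\Phi^+\sqcup\Phi^-$ and simple roots $\alpha_s$. Let $\Phi_I^+$ be the set of positive roots in the span of $\{\alpha_s:s\in I\}$.

A *parset* is a set $\Pi\subseteq\Phi$ that is disjoint from $-\Pi$ and contains every root that is a positive combination of its elements. In noncommuting variables $\mathbf x_i$ ($i\in\mathbb Z$), put
$$\mathbf F_\Pi=\sum_f\mathbf x_{f_1}\cdots\mathbf x_{f_n}.$$
The sum is over all $f\in\mathbb Z^n$ with $\alpha\cdot f\ge0$ for $\alpha\in\Pi$, and $\alpha\cdot f>0$ for $\alpha\in\Pi\cap\Phi^-$. Let $\mathrm{FQSym}(W)$ be the $\mathbb Z$-span of these series. Set
$$\mathbf F_w=\mathbf F_{w\Phi^+},\qquad \mathbf s_w=\mathbf F_{w^{-1}},\qquad \mu(\mathbf F_u)=\mathbf F_{u\Phi_I^+},\qquad \rho(\mathbf s_w)=\mathbf s_{w_I},\qquad (\mathbf F_v,\mathbf s_w)=\delta_{v,w}.$$
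Let $\mathrm{NSym}(W)$ be the span of the series $\mathbf s_J=\sum_{w\in D_J}\mathbf s_w$. Let $\mathrm{QSym}(W)$ be its dual, with dual basis $F_J$. Put $\chi(\mathbf F_w)=F_{D(w)}$ and $\mathrm{Sym}=\chi(\mathrm{NSym})$. Part (c) below shows that these definitions make sense.

**Theorem** (Huang [H1]).

**(a)** *$\Omega$ is a self-dual representation, and*
$$\begin{array}{ccc}\Sigma&\hookrightarrow&\Omega\\ {\scriptstyle\chi'}\downarrow&&\downarrow{\scriptstyle\chi'}\\ \Lambda&\hookrightarrow&\Sigma^*\end{array}$$
*is a commutative square of representations and natural maps. The vertical maps are onto, and the top and right maps are dual. The rule $(\chi'a,\chi'b)=(a,b)$, for $a,b\in\Sigma(W)$, defines a nondegenerate symmetric form on $\Lambda(W)$. For this form, $\mu$ is adjoint to $\rho$ and the left map is adjoint to the bottom map.*

**(b)** *$K_0$ and $G_0$ are dual representations. The maps $[P_J]\mapsto D_J$ and $[C_J]\mapsto D_J^*$ are natural isomorphisms $K_0\cong\Sigma$ and $G_0\cong\Sigma^*$. They identify the Cartan map $K_0\to G_0$, $[P]\mapsto[P]$, with $\chi'|_\Sigma$.*

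**(c)** *The $\mathbf s_w$ form a basis of $\mathrm{FQSym}(W)$. The map $w\mapsto\mathbf s_w$ induces a natural isomorphism, preserving the pairings, from the square in (a) to the square formed by $\mathrm{NSym}$, $\mathrm{FQSym}$, $\mathrm{Sym}$ and $\mathrm{QSym}$. Consequently*
$$\mathrm{Ch}:G_0\to\mathrm{QSym},\ [C_J]\mapsto F_J,\qquad \mathbf{ch}:K_0\to\mathrm{NSym},\ [P_J]\mapsto\mathbf s_J$$
*are natural isomorphisms, and $\mathrm{Ch}[P_J]=\chi(\mathbf s_J)$.*

In the arXiv numbering of [H1], this comprises Theorems 2.1.13 and 2.3.6, Corollary 2.1.16, Propositions 2.1.15 and 2.3.9, and the isomorphisms of §2.2. Huang's additional maps $\bar\mu,\bar\rho$ on $\mathbb ZW$ are the conjugates of $\mu,\rho$ by $w\mapsto w^{-1}$. We have built this inversion into the form.

## 2. Earlier proofs and what is new

Type A is due to Malvenuto–Reutenauer [MR], Duchamp–Krob–Leclerc–Thibon [DKLT], Krob–Thibon [KT] and Duchamp–Hivert–Thibon [DHT]. For a single $W$ in characteristic zero, the square in (a) is due to Aguiar–Mahajan [AM].

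Huang's proof is the only one of the whole theorem that I know. Recent work of Kim–Searles [KS] quotes its type B case and extends the formulas to poset modules. Parts of the theorem have other approaches:

- The stability of $\Sigma$ under $\rho$ follows from the double-coset decomposition behind Solomon's Mackey formula [So]. See Bergeron–Bergeron–Howlett–Taylor [BBHT].
- For towers of algebras, Bergeron–Li [BL] derive the duality of $K_0$ and $G_0$ from an axiom comparing left and right projectives. Savage–Yacobi [SY] approach it through Frobenius algebras and Nakayama automorphisms. Fayers [F] proves that $H$ is Frobenius.

Combining these approaches still requires a coset analysis in $W$, and then a separate module computation to match it.

The theorem is not new. The contribution is the proof of Lemma 2 below, together with a reversal of the logic: the combinatorial statement (a) is deduced from the modules. This removes the substantial computations of [H1].

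| Step | In [H1] | Here |
|---|---|---|
| Induction of simples | Three-case computation using a form of Deodhar's lemma | Difference of two ideals |
| Induction of projectives | Norton's construction [N] and [H2, Theorem 3.2] | Transposition |
| Restriction of projectives | Explicit isomorphism, checked case by case on Norton's bases | The same transposition |
| Stability of $\Sigma$ under $\rho$ | Description of $\{u\in W_I:D(uz)=K\}$ | The image of a natural map is stable |

Several ingredients are borrowed. Filtering $H$ by length and reading off simple modules and Cartan invariants is classical; see [N] and, for $\mathcal J$-trivial monoids, [DHST]. Jung–Kim–Lee–Oh [JKLO] embed weak order interval modules in the regular representation in type A. Lemma 3 is a variant of the tensor product argument of [BL], using the anti-involution studied in [F]. Section 5 is the usual tie-breaking proof of the fundamental theorem of $P$-partitions, a theorem due to Stanley and, for root systems, to Reiner [R].

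## 3. Standard facts

The proof uses only the following textbook facts.

**(F1)** [BB, §2.4] The pair $(W_I,I)$ is a Coxeter system with length function $\ell|_{W_I}$. Multiplication gives bijections $W^I\times W_I\to W$ and $W_I\times{}^IW\to W$, under which lengths add.

**(F2)** [GP, §4.4] The product $T_w$ of the generators along a reduced word for $w$ depends only on $w$. The $T_w$ form a basis of $H$.

**(F3)** [ARS, Ch. I] For a finite-dimensional algebra, $G_0$ is free on the simple modules and $K_0$ is free on their projective covers. If all simple modules are one-dimensional, these bases are dual under $\langle\ ,\ \rangle$. A projective module is determined by its class in $K_0$.

**(F4)** [Hu, Ch. 1] If $y\in\mathbb R^n$ is orthogonal to no root, then $\{\alpha\in\Phi:\alpha\cdot y>0\}=w\Phi^+$ for a unique $w$. Each $w$ arises from a nonempty open cone of vectors $y$, called its chamber. Moreover, $s\in D(w)$ if and only if $w\alpha_s\in\Phi^-$.

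For $s\in I$, (F1) gives $\ell(sw)-\ell(w)=\ell(sw_I)-\ell(w_I)$. Hence
$$L(w_I)=L(w)\cap I.\tag{1}$$
By (F2) and the quadratic relation,
$$T_sT_w=\begin{cases}-T_w,&s\in L(w),\\ T_{sw},&s\notin L(w).\end{cases}\tag{2}$$
The analogous rule holds on the right, with $D(w)$ in place of $L(w)$.

By (F1) and (F2), $H_I$ is the 0-Hecke algebra of $W_I$. Also $H$ is a free right $H_I$-module on $\{T_z:z\in W^I\}$ and a free left $H_I$-module on $\{T_z:z\in{}^IW\}$. So $\operatorname{Ind}=H\otimes_{H_I}-$ and $\operatorname{Res}$ are exact and preserve projectives. Both are transitive, so $G_0$ and $K_0$ are representations.

## 4. Proof of (a) and (b)

Define a linear map
$$c:\mathbb ZW\to G_0(W),\qquad c(w)=[C_{L(w)}].$$
For $X\subseteq W$, let $A_X$ be the span of $\{T_w:w\in X\}$.

**Lemma 1.** *If $A_X$ is a left ideal of $H$, then $[A_X]=c(X)$.*

*Proof.* List $X$ in order of weakly decreasing length. By (2), the initial segments span a chain of left ideals, and the quotient at the step that adds $w$ is $C_{L(w)}$. ∎

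Every simple module is a composition factor of $H=A_W$. So the $C_J$ are all the simple modules, and every $J\subseteq S$ equals $L(w)$ for some $w$. In particular, $c$ is onto and the disjoint sets $D_J$ are nonempty. By (F3), $\langle P_J,C_K\rangle=\delta_{J,K}$.

**Lemma 2.** *We have $c\mu=\operatorname{Ind}c$ and $c\rho=\operatorname{Res}c$.*

*Proof.* The second identity is (1).

For the first, let $X\subseteq W_I$ be such that $A_X$ is a left ideal of $H_I$. By freeness, multiplication identifies $\operatorname{Ind}A_X$ with the left ideal
$$HA_X=\bigoplus_{z\in W^I}T_zA_X=A_{W^IX}.$$
Lemma 1, applied to $H_I$ and to $H$, gives
$$\operatorname{Ind}c(X)=[A_{W^IX}]=c(\mu X).$$
Such sets $X$ span $\mathbb ZW_I$. Indeed, for $u\in W_I$, both $Y=\{v\in W_I:\ell(v)>\ell(u)\}$ and $Y\cup\{u\}$ qualify by (2), and their difference is $u$. ∎

**Lemma 3.** *Let $P,M$ be $H$-modules and $Q,N$ be $H_I$-modules, with $P$ and $Q$ projective. Then*
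$$\langle\operatorname{Ind}Q,M\rangle=\langle Q,\operatorname{Res}M\rangle,\qquad \langle\operatorname{Res}P,N\rangle=\langle P,\operatorname{Ind}N\rangle.$$

*Proof.* The first identity is the tensor–Hom adjunction.

The relations of $H$ are invariant under reversing words. So the rule $p\cdot T_s=T_sp$ makes $P$ a projective right module $P^t$. We claim that
$$\langle P,M\rangle=\dim(P^t\otimes_HM).\tag{3}$$
Both sides are additive on short exact sequences in $M$, so we may assume that $M$ is simple. Each $T_s$ then acts on $M$ by a scalar $\epsilon_s$, and
$$P^t\otimes_HM=P\Big/\sum_s(T_s-\epsilon_s)P.$$
The linear dual of this space is $\operatorname{Hom}_H(P,M)$, which proves (3).

The second identity now follows from (3) for $H$ and $H_I$, since $P^t\otimes_HH\otimes_{H_I}N=P^t\otimes_{H_I}N$. ∎

**$\Omega$ is a self-dual representation.** For $u\in W_I$ and $w\in W$, we have $w^{-1}\in W^Iu$ if and only if $w_I=u^{-1}$. Hence
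$$(\mu u,w)=(u,\rho w).\tag{4}$$
Let $I\subseteq J\subseteq S$ and write $w=w_Iz$. Then $w_J=w_Iz_J$, and (1) gives $L(z_J)\cap I=L(z)\cap I=\emptyset$. Thus $(w_J)_I=w_I$. So $\rho$ is transitive, and by (4) so is $\mu$.

**Transposition.** Define $d:K_0(W)\to\mathbb ZW$ by $d[P_J]=D_J$. Since
$$(D_J,w)=\delta_{J,L(w)}=\langle P_J,c(w)\rangle,$$
the map $d$ is the transpose of $c$. By Lemma 3 and (4), transposing the two identities of Lemma 2 gives
$$\rho\,d=d\operatorname{Res},\qquad \mu\,d=d\operatorname{Ind}.$$
The map $d$ is injective with image $\Sigma$. Therefore $\Sigma$ is a subrepresentation of $\Omega$, and $d:K_0\to\Sigma$ is a natural isomorphism.

By Lemma 3, $G_0$ is dual to $K_0$. Dualizing $d$ thus gives the natural isomorphism $G_0\cong\Sigma^*$, $[C_J]\mapsto D_J^*$. It identifies $c$ with $\chi'$. So $\chi'$ is natural, onto, and dual to the inclusion of $\Sigma$.

**The corner $\Lambda$.** As the image of a natural map, $\Lambda$ is a representation. The square commutes by definition.

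The kernel of $\chi'|_\Sigma$ is, again by definition, the radical of the form restricted to $\Sigma$. So this form descends to a nondegenerate symmetric form on $\Lambda$, and (4) descends with it. For $a,b\in\Sigma(W)$ we have $(\chi'a,\chi'b)=(a,b)=(\chi'b)(a)$. This is the adjointness of the left and bottom maps.

**The Cartan map.** For $X=W$, the chain in Lemma 1 consists of two-sided ideals. Its quotient at $w$ is a one-dimensional bimodule $E_w$, with the scalars of $C_{L(w)}$ on the left and those of $C_{D(w)}$ on the right.

Apply the exact functor $-\otimes_HP_J$. This filters $P_J$ with quotients $E_w\otimes_HP_J$. As in the proof of (3), this quotient has dimension $\langle P_J,C_{D(w)}\rangle=\delta_{J,D(w)}$. When it is nonzero, it is $C_{L(w)}$. Hence $[P_J]=c(D_J)$ in $G_0(W)$.

This proves (a) and (b). ∎

## 5. Proof of (c)

Fix $\gamma$ in the chamber of $1$. For $f\in\mathbb Z^n$ and sufficiently small $\varepsilon>0$, the vector $f+\varepsilon\gamma$ is orthogonal to no root. By (F4), there is a unique $w(f)\in W$ with
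$$w(f)\Phi^+=\{\alpha\in\Phi:\alpha\cdot f>0\}\cup\{\alpha\in\Phi^+:\alpha\cdot f=0\}.\tag{5}$$
By definition, $f$ contributes to $\mathbf F_\Pi$ exactly when $\Pi$ is contained in this set. In particular, $f$ contributes to $\mathbf F_w$ exactly when $w=w(f)$. Therefore
$$\mathbf F_\Pi=\sum_{w:\ \Pi\subseteq w\Phi^+}\mathbf F_w=\sum_{w:\ w\Pi\subseteq\Phi^+}\mathbf s_w.\tag{6}$$
The $\mathbf F_w$ have disjoint supports. They are nonzero because each chamber, being a nonempty open cone, contains an integer point. By (6), they form a basis of $\mathrm{FQSym}(W)$.

By (F4), $z\Phi_I^+\subseteq\Phi^+$ if and only if $z\in W^I$. So for $u\in W_I$, (6) gives
$$\mu(\mathbf s_u)=\mathbf F_{u^{-1}\Phi_I^+}=\sum_{w\in W^Iu}\mathbf s_w.$$
Thus $w\mapsto\mathbf s_w$ commutes with $\mu$. By definition it commutes with $\rho$, preserves the form, and sends $D_J$ to $\mathbf s_J$. It therefore identifies $D_J^*$ with $F_J$, $\chi'$ with $\chi$, and $\Lambda$ with $\mathrm{Sym}$. The assertions about $\mathrm{Ch}$ and $\mathbf{ch}$ now follow from (b). ∎

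## 6. Consequences

The proof of the theorem is complete. We now recover Huang's explicit formulas and his specialization to types B and D.

### Branching rules

Let $J\subseteq I\subseteq S$ and $K\subseteq S$. Choose any $u\in W_I$ with $D(u)=J$, and put
$$m_{JK}=\#\{z\in{}^IW:D(uz)=K\}.$$
Lemma 2, applied to $u^{-1}$, gives the first formula below and shows that $m_{JK}$ does not depend on $u$. The second formula is immediate, and Lemma 3 gives the other two:
$$[\operatorname{Ind}C_J]=\sum_Km_{JK}[C_K],\qquad \operatorname{Res}C_K=C_{K\cap I},$$
$$\operatorname{Res}P_K\cong\bigoplus_{J\subseteq I}P_J^{\oplus m_{JK}},\qquad \operatorname{Ind}P_J\cong\bigoplus_{K:\,K\cap I=J}P_K.$$
By (b), the same formulas hold in $\Sigma^*$ and $\Sigma$.

Huang writes the third formula as a sum over intervals of subsets. To translate, use Deodhar's lemma [GP, Lemma 2.1.2]: for $z\in{}^IW$ and $s\in S$, either $zs\in{}^IW$ or $zs=rz$ with $r\in I$. By (F1), the condition $s\in D(uz)$ is independent of $u\in W_I$ in the first case, and is equivalent to $r\in D(u)$ in the second. So $m_{JK}$ counts the $z\in{}^IW$ such that $W_Iz$ meets $D_K$ and
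$$I\cap zKz^{-1}\subseteq J\subseteq I\setminus z(S\setminus K)z^{-1}.$$
These are Huang's intervals.

### Types A, B and D

Let $X_m$ be the symmetric group $\mathfrak S_m$ ($m\ge0$), the group of type $B_m$ ($m\ge0$), or the group of type $D_m$ ($m\ge2$). In each case $X_m\times\mathfrak S_n$ is a standard parabolic subgroup of $X_{m+n}$.

**Corollary.** *Let $R$ be any representation in the theorem. The maps $\mu,\rho$ for these inclusions make $\bigoplus_mR(X_m)$ a graded right module and comodule over $\bigoplus_nR(\mathfrak S_n)$. All the natural maps and dualities in the theorem respect these structures.*

*Proof.* In a product $W\times W'$, descents and parabolic factorizations are computed componentwise. Hence
$$R(W\times W')=R(W)\otimes R(W')$$
for $R=\Omega,\Sigma,\Sigma^*$, compatibly with all maps and pairings. The same follows for the image $\Lambda$, because all the groups involved are free abelian.

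Transport these identifications to the other representations by (b) and (c). On $G_0$ and $K_0$ they are given by outer tensor products. Indeed, $C_J\otimes C_{J'}=C_{J\sqcup J'}$, and the projective module $P_J\otimes P_{J'}$ has the same pairings with simple modules as $P_{J\sqcup J'}$.

The action is $\mu$. The coaction in degree $k$ is the sum of the maps $\rho$ over $m+n=k$. By transitivity, both sides of the associativity law equal $\mu$ for the inclusion
$$X_m\times\mathfrak S_n\times\mathfrak S_p\subseteq X_{m+n+p}.$$
Likewise, both sides of each component of the coassociativity law equal $\rho$ for this inclusion. The unit and counit laws are the case $n=0$. Natural maps commute with $\mu$ and $\rho$, and the dualities exchange them. ∎

In type A, the maps on $\Omega$ are the Malvenuto–Reutenauer product and coproduct, so we obtain the classical Hopf algebras. As in [H1], their bialgebra axiom is a separate classical fact and is not part of the theorem.

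In types B and D, Huang also realizes QSym by commutative series, using the standard action on $\mathbb Z^n$ by signed permutations. His map sends $\mathbf x_{f_1}\cdots\mathbf x_{f_n}$ to $x_{g_1}\cdots x_{g_n}$, where $g=w(f)^{-1}f$ is the point of the orbit $Wf$ in the closed chamber of $1$.

By (5) and (F4), $w(wg)=w$ exactly when $\alpha_s\cdot g\ge0$ for all $s$, with strict inequality for $s\in D(w)$. These are the inequalities defining the fundamental quasisymmetric function of type B or D indexed by $D(w)$. So that function is the image of $\mathbf F_w$.

These functions are linearly independent by triangularity: the weakly increasing vector $g$ is determined by its monomial, and every subset of $S$ occurs as $\{s:\alpha_s\cdot g>0\}$. Thus Huang's map realizes $\chi$, and the corollary applies to these series.
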